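\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\FC}{\overline{\mathrm{FC}}}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\kk}{\mathbf k}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title{Hypersymmetric locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A locally compact group is hypersymmetric if the $L^1$-algebra of every Fell bundle over it is symmetric. Jaur\'e and M\u antoiu proved that rigidly symmetric discrete groups are hypersymmetric. We prove that every locally compact group that is FC-hypercentral in a topological sense is hypersymmetric, and we determine the admissible weights. This covers all compactly generated groups of polynomial growth. We prove the converse for a class that contains all Lie groups, with any number of components, and all compactly generated solvable groups. Such a group is hypersymmetric if and only if it is symmetric and has subexponential growth. Combined with a recent theorem of Omland, our results show that symmetry, rigid symmetry and hypersymmetry coincide for discrete groups. For non-discrete groups we show that rigid symmetry does not imply hypersymmetry.
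\end{abstract}

\maketitle

\section{Introduction}

Groups are locally compact and Hausdorff, and quotients are taken by closed normal subgroups. We write $G^0$ for the identity component, $|E|$ for left Haar measure and $\Delta$ for the modular function. A group has \emph{subexponential growth} if $|K^n|^{1/n}\to1$ for every compact neighbourhood $K$ of $e$. It has \emph{polynomial growth} if each such sequence $|K^n|$ is polynomially bounded. A discrete group is \emph{ICC} if all its nontrivial conjugacy classes are infinite.

A Banach $*$-algebra is \emph{symmetric} if its self-adjoint elements have real spectrum. A group $G$ is
\begin{itemize}
\item \emph{symmetric} if $L^1(G)$ is symmetric;
\item \emph{rigidly symmetric} if $L^1(G)\widehat\otimes A=L^1(G;A)$ is symmetric for every $C^*$-algebra $A$;
\item \emph{hypersymmetric} if the algebra $L^1(G|\B)$ of integrable sections is symmetric for every Fell bundle $\B$ over $G$.
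\end{itemize}
Each property implies the one before it. The algebras $L^1(G|\B)$ include the $L^1$-crossed products of twisted and partial actions. For discrete $G$ they are the $\ell^1$-algebras of topologically graded $C^*$-algebras studied in \cite{JM}.

\subsection*{Known results}
Jaur\'e and M\u antoiu \cite{JM} proved that a rigidly symmetric discrete group is hypersymmetric. They also treated weights that satisfy a uniform Gelfand--Raikov--Shilov condition and are comparable to a constant on each sphere. Flores, Jaur\'e and M\u antoiu \cite{FJM} proved that $G$ is hypersymmetric if it is rigidly symmetric \emph{as a discrete group}. Flores \cite{Fl} proved that compact groups are hypersymmetric. Neither hypothesis holds for the motion group of the plane or for the Mautner group. For groups of polynomial growth, \cite{Fl} gives symmetry of weighted algebras, for polynomial weights $\nu$ with $\nu^{-1}\in L^p(G)$ for some finite $p$. For non-compact $G$ this excludes $L^1(G|\B)$ itself.

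More is known for scalar coefficients. Compactly generated groups of polynomial growth are symmetric, by work of Ludwig \cite{Lu} and Losert \cite{Lo2}. The weighted version is due to Fendler, Gr\"ochenig and Leinert \cite{FGL}. Omland \cite{Om} recently showed that a discrete group is symmetric if and only if it is FC-hypercentral, that is, has no nontrivial ICC quotient. He proves necessity in full, sketches sufficiency and announces a twisted version. Whether symmetry implies rigid symmetry is a question going back to Leptin and Poguntke \cite{LP}, and it is recorded as open for discrete groups in \cite{JM}.

\subsection*{New results}

\begin{defn}
A closed normal subgroup $N$ of $G$ is \emph{bounded in $G$} if every compact subset of $N$ lies in a compact subset of $N$ that is invariant under conjugation by $G$. The group $G$ is \emph{$\FC$-hypercentral} if every nontrivial quotient $Q$ of $G$ has a nontrivial closed normal subgroup that is bounded in $Q$.
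\end{defn}

For discrete groups this is FC-hypercentrality. The property passes to quotients, and no countability or compact generation is assumed.

A \emph{weight} is a continuous function $\nu\colon G\to[1,\infty)$ with $\nu(e)=1$, $\nu(x^{-1})=\nu(x)$ and $\nu(xy)\le\nu(x)\nu(y)$. The algebra $L^1_\nu(G|\B)$ has the norm $\|f\|_\nu=\int\|f(x)\|\nu(x)\,dx$.

\begin{mainthm}\label{A}
Let $G$ be $\FC$-hypercentral and let $\nu$ be a weight. Then $L^1_\nu(G|\B)$ is symmetric for every Fell bundle $\B$ over $G$ if and only if
\begin{equation}\tag{GRS}
\lim_{n\to\infty}\Big(\sup_{K^n}\nu\Big)^{1/n}=1\qquad\text{for every nonempty compact }K\subset G.
\end{equation}
In that case every element has the same nonzero spectrum in $L^1_\nu(G|\B)$ as in $C^*(G|\B)$. In particular, $G$ is hypersymmetric.
\end{mainthm}

For the converse we need one of two hypotheses. A \emph{subquotient} is a quotient of a closed subgroup.
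\begin{itemize}
\item[(H1)] $G/G^0$ has a compact open normal subgroup.
\item[(H2)] $G$ is compactly generated, and no subquotient of $G$ is a non-discrete, compactly generated, topologically simple, totally disconnected group of subexponential growth.
\end{itemize}
Hypothesis (H1) holds for all Lie groups, including all discrete groups, and for all almost connected groups. Hypothesis (H2) holds for all compactly generated solvable groups. To our knowledge no compactly generated group is known to violate it: even an amenable simple group of this kind seems to be unknown (see \cite{CRW}).

\begin{mainthm}\label{B}
If $G$ satisfies \textup{(H1)} or \textup{(H2)}, the following are equivalent.
\begin{itemize}
\item[(a)] $G$ is hypersymmetric.
\item[(b)] The $L^1$-crossed product of every continuous action of $G$ on a commutative unital $C^*$-algebra is symmetric.
\item[(c)] $G$ is symmetric and has subexponential growth.
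\item[(d)] $G$ is $\FC$-hypercentral.
\end{itemize}
If $G$ is also compactly generated, they are equivalent to
\begin{itemize}
\item[(e)] $G$ has polynomial growth.
\end{itemize}
The implications \textup{(d)$\Rightarrow$(a)$\Rightarrow$(b)$\Rightarrow$(c)} hold for every group, and \textup{(e)$\Rightarrow$(d)} holds for every compactly generated group.
\end{mainthm}

\begin{maincor}\label{C}
\textup{(i)} Every compactly generated group of polynomial growth is hypersymmetric.

\textup{(ii)} If $G$ is symmetric as a discrete group, then $G$ is $\FC$-hypercentral, hence hypersymmetric. In particular, symmetry, rigid symmetry and hypersymmetry are equivalent for discrete groups.
\end{maincor}

Corollary \ref{C} contains the hypersymmetry theorems for groups in \cite{JM,FJM,Fl}. Theorem \ref{A} also removes the condition on spheres from the weighted theorem of \cite{JM}. Omland's theorem is used for (c)$\Rightarrow$(d), (c)$\Rightarrow$(e) and Corollary \ref{C}(ii), and nowhere else.

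Our last result shows that the main theorem of \cite{JM} is false without discreteness.

\begin{mainthm}\label{Dthm}
For every local field $\kk$, the group $\Aff(\kk)=\kk\rtimes\kk^*$ is rigidly symmetric but not hypersymmetric. The same holds for the connected $ax+b$ group. There are also unimodular, compactly generated examples.
\end{mainthm}

Symmetry of these affine groups is due to Leptin and Carter (see \cite{Ca}). Fendler and Leinert \cite{FL} already gave a symmetric group whose convolution dominated operators are not inverse-closed. The new point in Theorem \ref{Dthm} is rigid symmetry.

We do not classify the hypersymmetric groups outside (H1) and (H2). Nor do we decide whether every non-discrete symmetric group is rigidly symmetric.

\subsection*{Method}
To each closed normal subgroup $N$ we attach a seminorm that is a $C^*$-norm along the cosets of $N$ and an $L^1$-norm across them. We show that the associated spectral radius does not change when $N$ is enlarged by a bounded subgroup, or when we pass to the closure of the union of a chain. The idea of climbing such a series is Ludwig's \cite{Lu}, and Omland \cite{Om} made it transfinite for discrete groups. Both use positive forms on the scalar algebra. We use norm estimates instead, which descend from Hulanicki's comparison of $L^1$- and $L^2$-norms \cite{Hu} and its bundle version in \cite{Fl}. The passage from sections to operator-valued functions comes from \cite{JM}.

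\section{Preliminaries}

We write $r$ for the spectral radius and $A^+$ for the unitization of $A$, normed by $\|t+f\|=|t|+\|f\|$. We use the following known results.

\begin{itemize}
\item[(F1)] A Banach $*$-algebra $A$ is symmetric if and only if $r(f)^2\le r(f^*f)$ for all $f$ (Pt\'ak). Symmetry passes to closed $*$-subalgebras. If $J$ is a closed $*$-ideal, then $A$ is symmetric if and only if $J$ and $A/J$ are. See \cite{Pa}. Hence quotients and open subgroups of symmetric groups are symmetric, and open subgroups of rigidly symmetric groups are rigidly symmetric.

\item[(F2)] A compactly generated group $G$ has polynomial growth if and only if it has a finite series $G=G_0\supset\dots\supset G_n=\{e\}$ of closed normal subgroups such that all $G$-conjugacy classes in each $G_i/G_{i+1}$ are relatively compact. Such a group has a compact normal subgroup with Lie quotient. See Losert \cite{Lo1,Lo2,Lo4}.

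\item[(F3)] A symmetric discrete ICC group is trivial \cite[Theorem 1.1]{Om}. A finitely generated group with no nontrivial ICC quotient is virtually nilpotent \cite{Mc}.

\item[(F4)] Subexponential growth passes to closed subgroups and quotients, and implies amenability. A connected amenable Lie group is compact modulo its radical. See \cite{Gu,Pat}. A connected group has a largest compact normal subgroup, and the quotient by it is a Lie group (Gleason--Yamabe, Iwasawa).

\item[(F5)] Let $G$ be compactly generated and totally disconnected. If the open normal subgroups of $G$ intersect trivially, then one of them is compact. If $G$ is non-compact and has no infinite discrete quotient, then some closed cocompact normal subgroup of $G$ has a non-discrete topologically simple quotient. See Caprace and Monod \cite[Corollary 4.1 and Theorem A]{CM}.
\end{itemize}

Call a seminorm $p$ on a Banach algebra $A$ \emph{admissible} if it is submultiplicative and $p\le\|\cdot\|$. Then $p(ufv)\le\|u\|\,p(f)\,\|v\|$ for $u,v\in A^+$. Put
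\[
r_p(f)=\lim_n p(f^n)^{1/n}=\inf_n p(f^n)^{1/n}.
\]
The next lemma passes from a dense set to the whole algebra. Its constants may depend on $a$ in any way.

\begin{lem}\label{words}
Let $p,p'$ be admissible seminorms on $A$, and let $D\subset A$ be dense. Suppose that for each $a\in D$ there are constants $c_k$, $k\ge3$, with $\limsup c_k^{1/k}\le1$ and
\begin{equation}\label{wordest}
p'(a\,u_1\,a\,u_2\cdots a\,u_{k-1}\,a)\le c_k\,p(a)^{k-2}\prod_{i<k}\|u_i\|\qquad(u_i\in A^+).
\end{equation}
Then $r_{p'}\le r_p$ on $A$. The hypothesis holds if for each $a\in D$ there is a constant $c$ with $p'(aha)\le c\,p(h)$ for all $h\in A$.
\end{lem}

\begin{proof}
Let $f\in A$ and $\varepsilon>0$. Write $f=a+u$ with $a\in D$ and $\|u\|\le\varepsilon$, and put $\rho=p(a)+\varepsilon$. There is a constant $M=M(a,\varepsilon)$ such that every word $w$ with $k$ letters $a$ and $n-k$ letters $u$ satisfies
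\[
p'(w)\le M(1+\varepsilon)^n\rho^k\varepsilon^{n-k}.
\]
For $k\ge3$ this follows from \eqref{wordest}, with powers of $u$ as the $u_i$. For $k\le2$ it follows from $p'(w)\le\|a\|^k\varepsilon^{n-k}$. Summing over all words gives $p'(f^n)\le M(1+\varepsilon)^n(\rho+\varepsilon)^n$. So $r_{p'}(f)\le(1+\varepsilon)(p(f)+3\varepsilon)$, and therefore $r_{p'}(f)\le p(f)$. Applying this to $f^m$ gives $r_{p'}(f)\le p(f^m)^{1/m}$ for all $m$.

For the last assertion take $h=u_1a\cdots a\,u_{k-1}$ and $c_k=c$.
\end{proof}

We also need a standard form of Hulanicki's lemma.

\begin{lem}\label{hul}
Let $\varphi$ be a $*$-homomorphism with dense range from a Banach $*$-algebra $A$ to a $C^*$-algebra. If $r(f)\le\|\varphi(f)\|$ for all $f$, then $f$ and $\varphi(f)$ have the same nonzero spectrum. In particular $A$ is symmetric.
\end{lem}

\begin{proof}
Suppose that $1-\varphi(f)$ is invertible. By density there is $g\in A$ such that $(1-g)(1-f)=1-j$ and $(1-f)(1-g)=1-j'$, where $\|\varphi(j)\|,\|\varphi(j')\|<1$. Then $r(j),r(j')<1$, so $1-f$ is invertible in $A^+$. The converse is clear.
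\end{proof}

\section{Integration along a normal subgroup}\label{sec3}

In this section and the next, $G$ is $\FC$-hypercentral and $\nu$ is a weight.

Let $(N_\alpha)$ be a chain of closed normal subgroups, let $N$ be the closure of their union, and let $V$ be an open neighbourhood of $e$ in $N$. The open sets $VN_\alpha$ increase and cover $N$. Hence
\begin{equation}\label{cover}
\text{every compact subset of $N$ lies in $VN_\alpha$ for all large $\alpha$.}
\end{equation}

\begin{lem}\label{unimod}
Every quotient of $G$ is unimodular, and conjugation by $G$ preserves the Haar measure of every closed normal subgroup.
\end{lem}

\begin{proof}
For closed normal subgroups $N\subset M$ of $G$, let $m_{M/N}(g)$ be the factor by which conjugation by $g$ scales Haar measure on $M/N$. This is a homomorphism in $g$, and $m_M=m_N\,m_{M/N}$.

Consider the subgroups $N$ with $m_N=1$. Let $(N_\alpha)$ be a chain of them, with $N$ and $V$ as above and $V$ relatively compact. Given $g$, we have $gVg^{-1}\subset VN_\alpha$ for large $\alpha$, by \eqref{cover}. So $m_N(g)=m_{N/N_\alpha}(g)\le1$. This holds for all $g$, so $m_N=1$.

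By Zorn's lemma there is a maximal $N$ with $m_N=1$. If $M/N$ is bounded in $G/N$, it has an invariant compact neighbourhood of the identity. Then $m_{M/N}=1$, and so $M=N$. Hence $N=G$, and $G$ is unimodular. The same applies to every quotient of $G$. Finally, $m_N=m_G/m_{G/N}=1$ for every $N$.
\end{proof}

Let $N$ be a closed normal subgroup. By Lemma \ref{unimod}, left and right translation carry the Haar measure of $N$ to the same measure on a coset $q\in G/N$. Translations and inversion in $G$ preserve this family of measures. We always normalize Haar measures so that Weil's formula $\int_G=\int_{G/N}\int_q$ holds.

Put $\nu_N(q)=\inf_{x\in q}\nu(x)$. Since $|\log\nu_N(uq)-\log\nu_N(q)|\le\log\nu(u)$ for $u\in G$, this function is continuous, and it is a weight on $G/N$. It inherits (GRS) from $\nu$, because compact subsets of $G/N$ are images of compact subsets of $G$.

For a Hilbert space $\HH$, let $\D=\D(G,\HH)$ be the space of compactly supported, $*$-strongly continuous functions $G\to\mathbb B(\HH)$. Such functions are bounded, by the uniform boundedness principle. They form a $*$-algebra under
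\[
(f*h)(x)=\int_G f(y)h(y^{-1}x)\,dy,\qquad f^*(x)=f(x^{-1})^*.
\]
All operator integrals are taken in the strong sense. The norm of a strongly continuous function is lower semicontinuous, so Tonelli's theorem and Weil's formula apply to it. Let $\LL=\LL_\nu(G,\HH)$ be the completion of $\D$ in the norm $\|f\|_\nu=\int\|f(x)\|\nu(x)\,dx$. It is a Banach $*$-algebra.

Let $\lambda_G$ be the left regular representation. For $f\in\D$ and $q\in G/N$ define an operator on $\HH\otimes L^2(G)=L^2(G,\HH)$ by
\[
f_N(q)=\int_q f(y)\otimes\lambda_G(y)\,dy,\qquad\text{that is,}\qquad (f_N(q)\xi)(x)=\int_q f(y)\xi(y^{-1}x)\,dy .
\]
By Weil's formula, $f\mapsto f_N$ is a $*$-homomorphism $\D(G,\HH)\to\D(G/N,\HH\otimes L^2(G))$, and
\[
p_N(f):=\|f_N\|_{\nu_N}=\int_{G/N}\|f_N(q)\|\,\nu_N(q)\,dq\le\|f\|_\nu .
\]
So $f\mapsto f_N$ extends to the completions, and $p_N$ is an admissible seminorm on $\LL$. It does not depend on the normalization of Haar measure on $N$. Write $r_N=r_{p_N}$. The extreme cases are
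\[
p_{\{e\}}(f)=\|f\|_\nu,\qquad p_G(f)=\Big\|\int_G f(y)\otimes\lambda_G(y)\,dy\Big\|.
\]

Let $N\subset M$ be closed normal subgroups and let $q\in G/M$. Then
\[
(f_N)_{M/N}(q)=\int_q f(y)\otimes\lambda_G(y)\otimes\lambda_{G/N}(yN)\,dy .
\]
By Fell's absorption principle, $\lambda_G\otimes\lambda_{G/N}$ is equivalent to a multiple of $\lambda_G$. Therefore
\begin{equation}\label{trans}
\|(f_N)_{M/N}(q)\|=\|f_M(q)\|,\qquad p_M(f)=p_{M/N}(f_N)\le p_N(f).
\end{equation}

The following estimate drives both steps of the induction.

\begin{lem}\label{key}
Let $k\ge3$, and let $a_1,\dots,a_k\in\D$ be supported in compact sets $S_1,\dots,S_k$. For $q\in G/N$ put
\[
\beta_i(q)=\Big(\int_q\|a_i(y)\|^2dy\Big)^{1/2}\quad(i=1,k),\qquad \beta_i(q)=\|(a_i)_N(q)\|\quad(1<i<k).
\]
Let $w_1,\dots,w_k\ge0$ be continuous functions on $G/N$ such that
\[
\int_{(S_1\cap q_1)\cdots(S_k\cap q_k)}\nu\ \le\ \prod_{i}w_i(q_i)\qquad\text{for all }q_1,\dots,q_k\in G/N,
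\]
where the integral is taken in the coset $q_1\cdots q_k$. Then
\[
\|a_1*\cdots*a_k\|_\nu\le\prod_{i}\int_{G/N}\beta_i(q)w_i(q)\,dq .
\]
\end{lem}

\begin{proof}
We first show that for $a\in\D$, $\xi\in C_c(G,\HH)$ and $q,t\in G/N$,
\begin{equation}\label{fibre}
\|a_N(q)\xi\|_{L^2(qt)}\le\|a_N(q)\|\,\|\xi\|_{L^2(t)} .
\end{equation}
Since $a_N(q)\xi\in C_c(G,\HH)$, both sides are continuous in $t$. For $\phi\in C_c(G/N)$, apply $a_N(q)$ to the function $x\mapsto\phi(xN)\xi(x)$. This gives
\[
\int|\phi(t)|^2\|a_N(q)\xi\|^2_{L^2(qt)}\,dt\le\|a_N(q)\|^2\int|\phi(t)|^2\|\xi\|^2_{L^2(t)}\,dt .
\]
As $\phi$ is arbitrary, \eqref{fibre} follows.

Now consider the strongly continuous function
\[
\Phi(q_1,\dots,q_{k-1};x)=\int_{q_1}\!\!\cdots\!\int_{q_{k-1}}a_1(y_1)\cdots a_{k-1}(y_{k-1})\,a_k\big((y_1\cdots y_{k-1})^{-1}x\big)\,dy_{k-1}\cdots dy_1 .
\]
Its integral over $q_1,\dots,q_{k-1}$ is $(a_1*\cdots*a_k)(x)$. Fix $q_1,\dots,q_k$ and $x\in q_1\cdots q_k$. Then $\Phi=0$ unless $x\in(S_1\cap q_1)\cdots(S_k\cap q_k)$.

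For a unit vector $\eta\in\HH$ put $\xi=a_k(\cdot)\eta$ and $\zeta=(a_2)_N(q_2)\cdots(a_{k-1})_N(q_{k-1})\xi$. Then $\Phi\eta=\int_{q_1}a_1(y)\zeta(y^{-1}x)\,dy$. The Cauchy--Schwarz inequality and repeated use of \eqref{fibre} give
\[
\|\Phi\eta\|\le\beta_1(q_1)\,\|\zeta\|_{L^2(q_2\cdots q_k)}\le\prod_i\beta_i(q_i).
\]
Hence $\int_{q_1\cdots q_k}\|\Phi\|\,\nu\,dx\le\prod_i\beta_i(q_i)w_i(q_i)$. Integrate over $q_1,\dots,q_k$.
\end{proof}

\section{Sufficiency in Theorem \ref{A}}

\begin{prop}\label{step}
If $N$ is bounded in $G$ and $\nu$ satisfies \textup{(GRS)}, then $r_N=r$ on $\LL$.
\end{prop}

\begin{proof}
Clearly $r_N\le r$. For the converse we verify \eqref{wordest} with $p'=\|\cdot\|_\nu$ and $p=p_N$. Fix $a\in\D$ with support $S$, and fix $\delta>0$.

The set $O=\{x:\nu(x)<(1+\delta)\nu_N(xN)\}$ is open and maps onto $G/N$. So there is a compact set $S'\subset O$ with $S\subset S'N$. Choose a compact $G$-invariant neighbourhood $C$ of $e$ in $N$ that contains $(S'^{-1}S)\cap N$. Then every coset $q$ that meets $S$ contains a point $x$ with
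\begin{equation}\label{rep}
S\cap q\subset xC,\qquad \nu(x)\le(1+\delta)\nu_N(q).
\end{equation}
Put $\gamma_k=|C^k|_N\,\sup_{C^k}\nu$. The open subgroup of $N$ generated by $C$ has relatively compact conjugacy classes, so it has polynomial growth by (F2). Together with (GRS) this gives $\gamma_k^{1/k}\to1$.

Let $y_1,\dots,y_{k-1}\in G$ and $T_1,\dots,T_{k-1}\in\mathbb B(\HH)$, and put $y_k=e$ and $T_k=1$. Define $a_i(x)=a(xy_i^{-1})T_i$, which is supported in $S_i=Sy_i$. Suppose that each $S_i\cap q_i$ is nonempty, and choose $x_i\in q_iy_i^{-1}$ as in \eqref{rep}. Since $C$ is invariant under conjugation,
\[
(S_1\cap q_1)\cdots(S_k\cap q_k)\subset x_1Cy_1\cdots x_kCy_k=x_1y_1\cdots x_ky_k\,C^k .
\]
The integral of $\nu$ over this set is at most $\gamma_k(1+\delta)^k\prod_i\nu_N(q_iy_i^{-1})\nu(y_i)$. Moreover
\[
(a_i)_N(q)=a_N(qy_i^{-1})\,(T_i\otimes\lambda_G(y_i)).
\]
Lemma \ref{key} and the unimodularity of $G/N$ now give
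\begin{equation}\label{points}
\|a_1*\cdots*a_k\|_\nu\le s^2\gamma_k(1+\delta)^k\,p_N(a)^{k-2}\prod_{i<k}\|T_i\|\nu(y_i),
\end{equation}
where $s=\int_{G/N}(\int_q\|a\|^2)^{1/2}\nu_N(q)\,dq<\infty$.

If $u_i=t_i+h_i$ with $t_i\in\mathbb C$ and $h_i\in\D$, then
\[
(a*u_i)(x)=t_ia(x)+\int_G a(xy^{-1})h_i(y)\,dy .
\]
Expand the product $a*u_1*\cdots*u_{k-1}*a$ accordingly, and integrate \eqref{points} over the $y_i$. This proves \eqref{wordest} with the constant $s^2\gamma_k(1+\delta)^k$, first for these $u_i$ and then, by continuity, for all $u_i\in\LL^+$. Let $c_k$ be the infimum of these constants over $\delta>0$, where $\gamma_k$ also depends on $\delta$. Then $\limsup c_k^{1/k}\le1$, and Lemma \ref{words} applies.
\end{proof}

\begin{prop}\label{limit}
Let $(N_\alpha)$ be a chain of closed normal subgroups, and let $N$ be the closure of their union. Then $r_N=\inf_\alpha r_{N_\alpha}$ on $\LL$.
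\end{prop}

\begin{proof}
By \eqref{trans}, the seminorms $p_{N_\alpha}$ decrease to an admissible seminorm $p'\ge p_N$. Exchanging two infima gives $r_{p'}=\inf_\alpha r_{N_\alpha}$. By Lemma \ref{words} and continuity, it suffices to find for each $a\in\D$ a constant $c$ with
\begin{equation}\label{sandwich}
p'(a*h*a)\le c\,p_N(h)\qquad(h\in\D).
\end{equation}

Fix Haar measures on $G$ and $N$, and a relatively compact open neighbourhood $V$ of $e$ in $N$. Normalize Haar measure on $N/N_\alpha$ so that the image of $V$ has measure $1$. This determines the Haar measures on $N_\alpha$ and $G/N_\alpha$. Weil's formula gives $|K|_{N_\alpha}\le|VK|_N$ for compact $K\subset N_\alpha$.

Let $S=\supp a$. For $x\in S$ we have $S\cap xN_\alpha\subset x(S^{-1}S\cap N_\alpha)$. Hence, for all $\alpha$,
\[
\sup\|a_{N_\alpha}(\cdot)\|\le M:=|V(S^{-1}S\cap N)|_N\,\sup\|a(\cdot)\| .
\]

Now fix $h\in\D$ and put $E=S\cup S(\supp h)S$. For all large $\alpha$ the following two statements hold.
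\begin{itemize}
\item[(1)] The image of $E$ in $G/N_\alpha$ meets each coset of $N/N_\alpha$ in a set of measure at most $1$. Indeed, $E\cap xN\subset x(E^{-1}E\cap N)$ for $x\in E$, and $E^{-1}E\cap N\subset VN_\alpha$ by \eqref{cover}.
\item[(2)] $\nu_{N_\alpha}(xN_\alpha)\le2\nu_N(xN)$ for all $x\in E$. Indeed, the left side decreases pointwise to $\nu_N(xN)$ because $\nu$ is continuous, and Dini's theorem applies.
\end{itemize}

Apply Lemma \ref{key} to the group $G/N_\alpha$, its subgroup $N/N_\alpha$, the weight $\nu_{N_\alpha}$ and the functions $a_{N_\alpha},h_{N_\alpha},a_{N_\alpha}$. By (1) and (2) we may take $w_1=2\nu_N$ and $w_2=w_3=\nu_N$. By (1), $\beta_1=\beta_3\le M\,1_{SN/N}$. By \eqref{trans}, $\beta_2(q)=\|h_N(q)\|$. So for large $\alpha$,
\[
p_{N_\alpha}(a*h*a)\le2\Big(M\int_{SN/N}\nu_N\Big)^2p_N(h).
\]
The constant depends on neither $h$ nor $\alpha$. This proves \eqref{sandwich}.
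\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{A}]
Assume (GRS). Consider the closed normal subgroups $N$ with $r_N=r$ on $\LL$. The trivial subgroup is one of them. By Proposition \ref{limit} and Zorn's lemma there is a maximal one, $N$.

Let $M/N$ be bounded in $G/N$. By \eqref{trans}, and by Proposition \ref{step} applied to $G/N$ and $\nu_N$,
\[
r_M(f)=r_{M/N}(f_N)=r(f_N)=r_N(f)=r(f)\qquad(f\in\LL).
\]
So $M=N$. Since $G$ is $\FC$-hypercentral, $N=G$. Thus for every Hilbert space $\HH$,
\begin{equation}\label{final}
r(f)\le p_G(f)\qquad(f\in\LL_\nu(G,\HH)).
\end{equation}

A Fell bundle $\B$ has a strongly continuous $*$-representation $\pi\colon\B\to\mathbb B(\HH)$ that is isometric on every fibre \cite[\S VIII.16]{FD}. If $f$ is a continuous compactly supported section, then $\pi\circ f\in\D(G,\HH)$. So $f\mapsto\pi\circ f$ extends to an isometric $*$-homomorphism $L^1_\nu(G|\B)\to\LL_\nu(G,\HH)$, which preserves spectral radii. The number $p_G(\pi\circ f)$ is the norm of $f$ in a $*$-representation of $L^1(G|\B)$. Hence \eqref{final} gives $r(f)\le\|f\|_{C^*(G|\B)}$ on $L^1_\nu(G|\B)$. Lemma \ref{hul} finishes the proof.
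\end{proof}

\section{The growth obstruction}

The next proposition holds for every group. It gives necessity in Theorem \ref{A}.

\begin{prop}\label{growth}
Let $\nu$ be a weight on $G$. Suppose that the crossed product $L^1_\nu(G,A)$ is symmetric for every continuous action of $G$ on a commutative unital $C^*$-algebra $A$. Then $G$ is unimodular and has subexponential growth, and $\nu$ satisfies \textup{(GRS)}.
\end{prop}

\begin{proof}
Let $K=K^{-1}$ be a compact neighbourhood of $e$. Put $S_m=K^{2m+1}\setminus K^{2m-1}$ for $m\ge1$, and $I=\bigcup_mS_m$. Put $w=\nu\Delta^{-1/2}$. We claim that
\begin{equation}\label{subexp}
\limsup_n\Big(\int_{K^n}w\Big)^{1/n}\le1 .
\end{equation}
This is clear if $I$ is empty, so assume that it is not.

Let $G$ act on bounded functions on $I\times G$ by $(\tau_gu)(z,x)=u(z,g^{-1}x)$. Let $A$ be the $C^*$-algebra of those $u$ for which $g\mapsto\tau_gu$ is norm continuous. An element $f\in C_c(G,A)$ is determined by the kernels
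\[
k_f^z(x,y)=\Delta(y)^{-1}f(xy^{-1})(z,x)\qquad(z\in I).
\]
A change of variables shows that the product and involution of $L^1_\nu(G,A)$ correspond to composition and adjoint of kernels on $L^2(G)$.

Choose a compact neighbourhood $U=U^{-1}$ of $e$ with $U^2\subset K$. Choose a continuous $\phi\ge0$ supported in $U$, with $\|\phi\|_2=1$ and $\phi(e)>0$. The functions $\xi_z(x)=\Delta(z)^{-1/2}\phi(xz^{-1})$ are unit vectors in $L^2(G)$. If $z'z^{-1}\notin K$, then $\xi_z$ and $\xi_{z'}$ have disjoint supports.

For $z\in S_m$, cut a shortest $K$-word for $z$ into $m$ blocks of length $2$ or $3$. This gives points $e=z_0,z_1,\dots,z_m=z$ with $z_jz_{j-1}^{-1}\in K^3$ and $z_jz_i^{-1}\notin K$ for $i\ne j$. Define $f$ by the kernels
\[
k_f^z(x,y)=\sum_{j=1}^m\xi_{z_j}(x)\,\xi_{z_{j-1}}(y).
\]
Explicitly,
\[
f(g)(z,x)=\sum_{j=1}^m\Delta(z_jz_{j-1}^{-1})^{-1/2}\,\phi(xz_j^{-1})\,(\Delta\phi)(g^{-1}xz_{j-1}^{-1}).
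\]
For each $(z,x)$ at most one term is nonzero. The first factor is uniformly bounded, and $\phi$ and $\Delta\phi$ are uniformly continuous. So $f\in C_c(G,A)$, with support in $UK^3U$.

The vectors $\xi_{z_0},\dots,\xi_{z_m}$ are orthonormal, so $f^**f$ is idempotent. By (F1), $r(f)\le1$. For $z\in S_m$ we have $k^z_{f^m}(x,y)=\xi_z(x)\xi_e(y)$, and so $f^m(z)(z,z)=\phi(e)^2\Delta(z)^{-1/2}$. Therefore
\[
\phi(e)^2\int_{S_m}w\le\|f^m\|_\nu .
\]
Summing over $m$ and using $r(f)\le1$ gives \eqref{subexp}.

The function $w$ is submultiplicative, so $w(x)\le w(xu)\sup_Kw$ for $u\in K$. Integrating over $u\in K$ gives $\sup_{K^n}w\le c\int_{K^{n+1}}w$ for a constant $c$. Thus $\sup_{K^n}w$ also grows subexponentially. Since $w(g^n)\ge\Delta(g)^{-n/2}$, we get $\Delta\ge1$ on $K$, and hence $\Delta=1$ on $K=K^{-1}$. As $K$ was arbitrary, $G$ is unimodular and $w=\nu\ge1$. The other two conclusions now follow from the two growth bounds.
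\end{proof}

\section{Proofs of Theorem \ref{B} and Corollary \ref{C}}

The first lemma combines the eigenvalue argument of Guivarc'h \cite{Gu} with Burnside's trace argument.

\begin{lem}\label{conn}
If $G$ has subexponential growth, there is a finite series $\{e\}=N_0\subset\dots\subset N_m=G^0$ of closed normal subgroups of $G$ such that $N_{i+1}/N_i$ is bounded in $G/N_i$ for each $i$.
\end{lem}

\begin{proof}
Compact normal subgroups are bounded. After dividing by the largest compact normal subgroup of $G^0$, we may assume that $G^0$ is a Lie group. By induction on its dimension, it suffices to find a nontrivial connected subgroup that is bounded in $G$ when $G^0\ne\{e\}$.

If $G^0$ is compact, take $G^0$. Otherwise its radical is nontrivial, by (F4). The last nontrivial term of the closed derived series of the radical is a connected abelian Lie group that is normal in $G$. If its maximal torus is nontrivial, take that torus. Otherwise it is a vector group. Let $V$ be a minimal nonzero $G$-invariant subspace, and let $\rho\colon G\to GL(V)$ be the conjugation action. We show that $\rho(G)$ is bounded, which implies that $V$ is bounded in $G$.

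Suppose that some $\rho(g)$ has an eigenvalue $\mu$ with $|\mu|\ne1$. Replacing $g$ by a power, we may assume that $|\mu|\ge3$. Choose a real-linear $\psi\colon V\to\mathbb C$ and $v\in V$ with $\psi\circ\rho(g)=\mu\psi$ and $|\psi(v)|=1$. Let $K$ be a compact neighbourhood of $e$ containing $v$ and $g^{\pm1}$. The $2^n$ elements
\[
\sum_{i<n}\epsilon_i\rho(g)^iv=(v^{\epsilon_0}g)\cdots(v^{\epsilon_{n-1}}g)\,g^{-n},\qquad\epsilon_i\in\{0,1\},
\]
lie in $K^{3n}$, and their images under $\psi$ are at mutual distance at least $1$. Choose a compact neighbourhood $U\subset K$ of $e$ with $|\psi|<1$ on $UU^{-1}\cap V$. The left translates of $U$ by these elements are disjoint, so $|K^{3n+1}|\ge2^n|U|$. This contradicts subexponential growth.

Hence $|\tr\rho(g)|\le\dim V$ for all $g$. The real span $\mathcal A$ of $\rho(G)$ acts faithfully and irreducibly on $V$, so it is a simple algebra. The radical of the form $\tr(ab)$ on $\mathcal A$ is an ideal that does not contain $1$, so the form is nondegenerate. Choose a basis $\rho(g_1),\dots,\rho(g_l)$ of $\mathcal A$. The functionals $a\mapsto\tr(a\rho(g_j))$ are then coordinates on $\mathcal A$, and they are bounded on $\rho(G)$.
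\end{proof}

\begin{lem}\label{struct}
Suppose that $G$ satisfies \textup{(H1)}, has subexponential growth, and has no nontrivial discrete ICC quotient. Then $G$ is $\FC$-hypercentral. If $G$ is compactly generated, it has polynomial growth.
\end{lem}

\begin{proof}
The three hypotheses pass to quotients. Let $Q$ be a nontrivial quotient of $G$. If $Q^0\ne\{e\}$, Lemma \ref{conn} gives a nontrivial bounded subgroup. Otherwise $Q$ has a compact open normal subgroup, which is bounded. If that subgroup is trivial, then $Q$ is discrete and not ICC. In this case the union of the finite conjugacy classes is a nontrivial bounded subgroup.

Now let $G$ be compactly generated, and let $W/G^0$ be a compact open normal subgroup of $G/G^0$. By (F3), $G/W$ has a nilpotent normal subgroup of finite index. The group $G$ acts with finite orbits on the factors of its upper central series. Together with $W/G^0$ and Lemma \ref{conn}, this gives a finite series as in (F2).
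\end{proof}

The next lemma adapts an argument of Milnor \cite{Mi}.

\begin{lem}\label{milnor}
Let $G$ be compactly generated and of subexponential growth. If $N$ is an open normal subgroup and $G/N$ is virtually nilpotent, then $N$ is compactly generated.
\end{lem}

\begin{proof}
The group $G/N$ has a finite subnormal series whose factors are finite or infinite cyclic. Compact generation passes to open subgroups of finite index. So we may assume that $G/N=\langle tN\rangle\cong\mathbb Z$.

Choose a compact neighbourhood $K\subset N$ of $e$ such that $K\cup\{t\}$ generates $G$. Then the sets $t^iKt^{-i}$, $i\in\mathbb Z$, generate $N$. Let $H_n$ be the subgroup generated by those with $0\le i\le n$.

Suppose that $H_n\ne H_{n-1}$ for all $n\ge1$. Choose $k_n\in K$ with $y_n=t^nk_nt^{-n}\notin H_{n-1}$. The $2^n$ elements
\[
y_n^{\epsilon_n}\cdots y_1^{\epsilon_1}=t^n(k_n^{\epsilon_n}t^{-1})\cdots(k_1^{\epsilon_1}t^{-1}),\qquad\epsilon_i\in\{0,1\},
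\]
lie in distinct left cosets of $H_0\supset K$. Indeed, if $j$ is the largest index at which the exponents of two of them, $x$ and $x'$, differ, then $x^{-1}x'\in H_{j-1}y_j^{\pm1}H_{j-1}$. So $|(K\cup\{t^{\pm1}\})^{3n+1}|\ge2^n|K|$, a contradiction.

Thus $H_n=H_{n-1}$ for some $n$. Then $tH_{n-1}t^{-1}\subset H_{n-1}$, so $H_{n-1}$ contains $t^iKt^{-i}$ for all $i\ge0$. The same argument applies to $t^{-1}$. Hence finitely many of the sets $t^iKt^{-i}$ generate $N$.
\end{proof}

\begin{lem}\label{H2}
A symmetric group of subexponential growth that satisfies \textup{(H2)} also satisfies \textup{(H1)}.
\end{lem}

\begin{proof}
We may replace $G$ by $G/G^0$, so assume that $G$ is totally disconnected. By (F1) and (F3), every discrete quotient of a compactly generated open subgroup of $G$ is virtually nilpotent.

Let $R$ be the intersection of the open normal subgroups of $G$. By (F5) there is an open normal subgroup $N\supset R$ with $N/R$ compact. By Lemma \ref{milnor}, $N$ is compactly generated. We show that $N$ is compact.

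Let $R'$ be the intersection of the open normal subgroups of $N$. By (F5), $N/R'$ has a compact open normal subgroup. The quotient by it is finitely generated and virtually nilpotent, so it has a largest finite normal subgroup. Hence $N/R'$ has a largest compact normal subgroup $N'/R'$, and this subgroup is open. Every topological automorphism of $N$ preserves $R'$ and $N'$. So $N'$ is open and normal in $G$, and therefore contains $R$. Then $N/N'$ is compact and discrete, hence finite. It follows that $N/R'$ is compact, so $N$ has no infinite discrete quotient.

Suppose that $N$ is not compact. By (F5), a closed cocompact subgroup of $N$ has a non-discrete topologically simple quotient. Closed cocompact subgroups of $N$ are compactly generated, so this quotient is compactly generated. It is totally disconnected, and it has subexponential growth by (F4). This contradicts (H2).
\end{proof}

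\begin{proof}[Proof of Theorem \ref{B}]
Theorem \ref{A} gives (d)$\Rightarrow$(a). An action defines a Fell bundle, so (a)$\Rightarrow$(b). Proposition \ref{growth} and the trivial action on $\mathbb C$ give (b)$\Rightarrow$(c).

Assume (c), and (H1) or (H2). By Lemma \ref{H2}, (H1) holds in either case. By (F1) and (F3), $G$ has no nontrivial discrete ICC quotient. Lemma \ref{struct} gives (d), and it gives (e) when $G$ is compactly generated.

Finally let $G$ be any compactly generated group of polynomial growth. By (F2) it has a compact normal subgroup with Lie quotient, so it satisfies (H1). A nontrivial discrete quotient of $G$ has polynomial growth, so by (F2) it has a nontrivial finite conjugacy class. Lemma \ref{struct} gives (d).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Part (i) is (e)$\Rightarrow$(d)$\Rightarrow$(a).

For (ii), let $Q$ be a nontrivial quotient of $G$. It is symmetric as a discrete group, so by (F3) it has a nontrivial finite conjugacy class. Let $N$ be the closed subgroup generated by that class. The centralizer of the class has finite index in $Q$ and centralizes $N$. So $Q$ acts on $N$ through a finite group, and $N$ is bounded in $Q$. Thus $G$ is $\FC$-hypercentral, and Theorem \ref{A} applies.
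\end{proof}

\section{Proof of Theorem \ref{Dthm}}

As in Leptin's scalar argument (see \cite{Ca}), we separate the two orbits of $\kk^*$ on the dual of $\kk$. Lemma \ref{words} handles the coefficients.

\begin{prop}\label{aff}
If $H$ is rigidly symmetric and $\kk$ is a local field, then $\Aff(\kk)\times H$ is rigidly symmetric.
\end{prop}

\begin{proof}
Put $G=\Aff(\kk)$, with product $(b,a)(b',a')=(b+ab',aa')$ and left Haar measure $|a|^{-1}db\,d^\times a$, where $|a|$ is the module of $a$. Let $A$ be a $C^*$-algebra. Then $B=L^1(H;A)$ is symmetric, and we must show that $L^1(G;B)$ is symmetric.

Integration over $\kk$ is a surjective $*$-homomorphism $L^1(G;B)\to L^1(\kk^*;B)$. Let $J$ be its kernel. The quotient $L^1(\kk^*;B)$ is symmetric by the classical argument of Bochner and Phillips \cite{BP}. Indeed, $L^1(\kk^*)$ acts on it by central multipliers, so by Schur's lemma every algebraically irreducible representation factors through a Fourier coefficient $f\mapsto\hat f(\chi)\in B$. Hence the nonzero spectrum of $f$ lies in the union of the spectra of these coefficients. By (F1), it remains to show that $J$ is symmetric.

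\emph{The scalar case.} Fix a nontrivial character $\psi$ of $\kk$. Define a unitary representation of $G$ on $L^2(\kk^*)$ by $(\sigma(b,a)\xi)(s)=\psi(sb)\xi(sa)$. For $f\in L^1(G)$ put
\[
\tilde f(a,s)=|a|^{-1}\int_\kk f(b,a)\psi(sb)\,db .
\]
The operator $\sigma(f)$ has the kernel $(s,t)\mapsto\tilde f(t/s,s)$. In particular $\sigma$ is injective on $L^1(G)$.

Let $J_0$ be the kernel of $L^1(G)\to L^1(\kk^*)$. It consists of the $f$ with $\tilde f(\cdot,0)=0$. Write $C_c^\infty$ for test functions, which are locally constant if $\kk$ is non-archimedean. Since $\{0\}$ is a set of spectral synthesis for $L^1(\kk)$, the functions $f$ with $\tilde f\in C_c^\infty(\kk^*\times\kk^*)$ are dense in $J_0$. Their kernels are exactly the elements of $C_c^\infty(\kk^*\times\kk^*)$.

For $\xi,\eta\in C_c^\infty(\kk^*)$, let $\theta_{\xi,\eta}\in J_0$ be the function with kernel $\xi(s)\overline{\eta(t)}$. Finite sums of such kernels are sequentially dense in the test functions, and convergence of kernels as test functions implies convergence in $L^1(G)$. So the $\theta_{\xi,\eta}$ span a dense subspace of $J_0$. The operator $\sigma(\theta_{\xi,\eta})$ is $\langle\cdot,\eta\rangle\xi$. By injectivity of $\sigma$,
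\begin{equation}\label{rankone}
\theta_{\xi,\eta}*h*\theta_{\xi',\eta'}=\langle\sigma(h)\xi',\eta\rangle\,\theta_{\xi,\eta'}\qquad(h\in L^1(G)).
\end{equation}

\emph{Coefficients.} The map $L^1(G)\to L^1(\kk^*)$ has a bounded linear section, so $J$ is the closure of $J_0\otimes B$. Thus the finite sums $d=\sum_i\theta_{\xi_i,\eta_i}\otimes b_i$, with $b_i\in B$, are dense in $J$. The map $\sigma\otimes\mathrm{id}_A$ induces a contractive $*$-homomorphism
\[
\Sigma\colon L^1(G;B)=L^1\big(H;L^1(G)\widehat\otimes A\big)\longrightarrow L^1\big(H;\mathbb B(L^2(\kk^*))\otimes_{\min}A\big).
\]
Its target is symmetric, because $H$ is rigidly symmetric. Put $p(h)=\|\Sigma h\|$. By \eqref{rankone}, for $h\in J$,
\[
d*h*d=\sum_{i,j}\theta_{\xi_i,\eta_j}\otimes b_ih_{ij}b_j,\qquad h_{ij}=\int_G\langle\sigma(x)\xi_j,\eta_i\rangle\,h(x)\,dx\in B .
\]
The function $h_{ij}$ on $H$ is obtained by applying a slice map to the values of $\Sigma h$. So $\|h_{ij}\|_B\le\|\xi_j\|\,\|\eta_i\|\,p(h)$, and hence $\|d*h*d\|\le c(d)\,p(h)$. Lemma \ref{words} and (F1) give, for $f\in J$,
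\[
r(f)^2\le r(\Sigma f)^2\le r(\Sigma(f^**f))\le r(f^**f).
\]
By (F1), $J$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Dthm}]
By Proposition \ref{aff}, the groups $\Aff(\kk)$ and $\Aff(\kk)^2$ are rigidly symmetric. So are their open subgroups, among them the connected $ax+b$ group. Neither $\Aff(\kk)$ nor the $ax+b$ group is unimodular. By Proposition \ref{growth} they are not hypersymmetric.

For a unimodular example take
\[
G=\big\{((b,a),(b',a'))\in\Aff(\mathbb Q_p)^2:\ |aa'|=1\big\}.
\]
This is the kernel of the modular function of $\Aff(\mathbb Q_p)^2$. It is open, hence unimodular and rigidly symmetric. It is generated by the compact open subgroup $U=(\mathbb Z_p\rtimes\mathbb Z_p^*)^2$ and the element $g=((0,p^{-1}),(0,p))$. Consider the translations of the first factor by the $2^n$ numbers $\sum_{i=1}^n\epsilon_ip^{-i}$, where $\epsilon_i\in\{0,1\}$. They lie in $(U\cup\{g^{\pm1}\})^{3n}$ and in distinct left cosets of $U$. So $G$ has exponential growth, and by Proposition \ref{growth} it is not hypersymmetric.
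\end{proof}

\end{document}
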